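\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bK}{{\bf K}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\Ls}{{\rm Ls}_{-1}}
\newcommand{\Lse}{{\rm Ls}^{2me}_{-1}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cV}{{\cal V}}
\newcommand{\nl}{\nonumber\\}

\title{Higgs boson production in the four-lepton channel\\
at next-to-leading order in $k_T$-factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the next-to-leading order (NLO) QCD correction to Higgs boson
production in $k_T$-factorization with both initial gluons off shell, in the
heavy top limit. The one-loop $g^*g^*\to h$ vertex is obtained in closed form
for arbitrary virtualities. Its interference with the Born vertex is the Born
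term times a factor that contains only logarithms and one dilogarithm. The
amplitude for $g^*g^*\to hg$ is reduced to four terms. Once the unintegrated
parton distribution functions (uPDFs) are defined by a cut at the Higgs boson
rapidity, the virtual and real corrections are separately finite. We obtain a
four-dimensional formula for the four-lepton cross section, differential in
rapidity, transverse momentum and the decay variables, and we prove that its
NLO term converges absolutely. The result is checked against known expressions
with one or both gluons on shell.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Since the observation of the Higgs boson by ATLAS and CMS~\cite{discovery}, its
differential distributions have become a test of the QCD production mechanism.
The four-lepton channel is well suited to this purpose because the Higgs boson
momentum is fully reconstructed. Most of the rate comes from gluon fusion, so
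these distributions also probe the gluon content of the proton.

At high energy the transverse momenta of the fusing gluons can be kept from the
start. In {\em $k_T$-factorization}~\cite{kt} the cross section is a convolution
of an off-shell matrix element with two uPDFs, which obey the BFKL~\cite{bfkl} or
CCFM~\cite{ccfm} equation. The leading order (LO) matrix element for
$g^*g^*\to h$ is known in the heavy top limit and for finite top
mass~\cite{lo,DelDuca:2003}. Rawoot, Islam and Kumar~\cite{source} applied it to
the four-lepton channel and compared the spectra with LHC data and with
collinear predictions. Later phenomenological studies~\cite{pheno} and the
small-$x$ resummation of Ref.~\cite{Bonvini} also use the LO matrix element.
The uPDFs contain a part of the higher order corrections. To determine the
remaining part one needs the hard process at NLO.

This has been achieved when only one gluon is off shell. The forward Higgs
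impact factor is known at NLO~\cite{forward,forwardsummary}, its virtual part
is known at two loops~\cite{DelDucaFalcioni}, and a general NLO scheme with one
off-shell parton is available~\cite{vanHamerenNefedov}. A centrally produced
Higgs boson requires two off-shell gluons, and to our knowledge the
corresponding coefficient function has so far been known only at LO.

Here we calculate it at NLO. The main results are the one-loop vertex,
Eq.~\eqref{V}, the real emission amplitude, Eq.~\eqref{J}, and the cross
section, Eqs.~\eqref{nlo} and \eqref{4l}. Our methods have precedents. We extract
the vertex from an on-shell amplitude, as Del~Duca and Schmidt did for the
Lipatov vertex~\cite{DelDucaSchmidt}; the input is the one-loop result of Ellis,
Giele and Zanderighi~\cite{EGZ}. The tree amplitude is implicit in the Higgs plus
five parton amplitudes~\cite{DelDucaFrizzo} and can be generated numerically by
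the method of Ref.~\cite{auxiliary}; we derive a compact analytic form. The
subtraction of multi-Regge emissions follows the logic used for central jets
in Ref.~\cite{Bartels}, and a rapidity separator is also used in
Ref.~\cite{vanHamerenNefedov}.

\section{Formalism}
\label{sec:formalism}

For a heavy top quark the Higgs boson couples to gluons through~\cite{Dawson}
\begin{equation}
 {\cal L}_{ggh}=\frac{\alpha_s}{12\pi v}
 \Big(1+11\,\frac{\alpha_s}{4\pi}\Big)\,h\,G^a_{\mu\nu}G^{a\mu\nu},
 \qquad v=(\sqrt2G_F)^{-1/2}.
 \label{lag}
\end{equation}
We keep the number of colours $N$ explicit, except in this matching coefficient
and in $\sigma_0$ below. There are $n_f$ light flavours,
$\beta_0=(11N-2n_f)/3$, and $D=4-2\epsilon$.

Let $n_1,n_2$ be light-like vectors along the beams with $n_1\cdot n_2=1$. For any
momentum we write $k^+=n_2\cdot k$ and $k^-=n_1\cdot k$, and we use bold symbols for
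Euclidean transverse vectors. The initial gluons have $k_1^-=k_2^+=0$. The Higgs
boson has momentum $p$, mass $m$ and rapidity $y$, and
\begin{equation}
 a=\bk_1^2,\qquad b=\bk_2^2,\qquad m_T^2=m^2+\bp^2 .
\end{equation}

We define the off-shell gluons in a gauge invariant way as the gluons radiated by
two fast quarks of different flavour, $A$ and $B$. These scatter to rapidities
$y_A\gg y\gg y_B$. With $s=2p_A\cdot p_B$, $s_A=2p_A\cdot p$ and $s_B=2p_B\cdot p$,
we work at leading power in the limit
\begin{equation}
 s\gg s_A,s_B\gg m^2,a,b,\qquad s_As_B=s\,m_T^2 .
 \label{mrk}
\end{equation}
At Born level the gluons have polarizations $\varepsilon_i=n_i$ and field strengths
$G_i=k_i\wedge\varepsilon_i$, where $(k\wedge\varepsilon)^{\mu\nu}=k^\mu\varepsilon^\nu-k^\nu\varepsilon^\mu$.
The vertex is $\frac12G_1\cdot G_2=-\bk_1\cdot\bk_2$, which gives the known cross
section~\cite{lo,source}
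\begin{equation}
 \frac{d\sigma_{\rm LO}}{dy\,d^2\bp}=\sigma_0\int\frac{d^2\bk_1}{\pi}\frac{d^2\bk_2}{\pi}\,
 \cF_A(\bk_1)\cF_B(\bk_2)\,2\cos^2\phi\;\delta^2(\bk_1+\bk_2-\bp),
 \qquad \sigma_0=\frac{\alpha_s^2}{576\pi v^2}.
 \label{born}
\end{equation}
Here $\phi$ is the angle between $\bk_1$ and $\bk_2$. The lowest order uPDF of a quark
is $\cF^{(0)}(\bk)=\alpha_sC_F/(\pi\bk^2)$.

\medskip
We begin with the virtual correction. Label the all-outgoing momenta so that $1,2$
are the final and initial quark $A$, and $3,4$ the final and initial quark $B$. In the
limit~\eqref{mrk} we have $s_{12}=-a$, $s_{34}=-b$ and
\begin{gather}
 s_{13}\simeq s_{24}\simeq-s_{14}\simeq-s_{23}\simeq s,\qquad
 s_{234}\simeq-s_{134}\simeq s_A,\qquad s_{124}\simeq-s_{123}\simeq s_B,\nl
 \Delta\equiv s_{13}s_{24}-s_{14}s_{23}\simeq-2s\,\bk_1\cdot\bk_2 .
\end{gather}
The squared Born amplitude is then proportional to ${\cal B}=\Delta^2/(ab)^2$.

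We use Eqs.~(28), (29) and (32) of the corrected version of Ref.~\cite{EGZ}, in the
't~Hooft--Veltman scheme. They state that the unrenormalized one-loop correction
multiplies the squared Born amplitude by $1+(\alpha_s/2\pi)\,\delta$, with
\begin{equation}
 \delta={\rm Re}\Big\{Y+\frac{X(1234)+X(2143)+X(3412)+X(4321)}{2{\cal B}}\Big\}.
\end{equation}
We absorb the usual factor $(4\pi)^\epsilon/\Gamma(1-\epsilon)$ in the coupling and drop
terms of order $\epsilon$. The function $Y$ can be arranged as
\begin{align}
 Y={}&-\Big(N-\frac2N\Big)(E_{14}+E_{23})-\frac2N(E_{13}+E_{24})+\Lambda(a)+\Lambda(b)\nl
 &+\frac1N\Big[\Lse(s_{123},s_{124};s_{12},m^2)+\Lse(s_{134},s_{234};s_{34},m^2)\Big],
 \label{Y}\\
 E_{ij}={}&\frac1{\epsilon^2}\Big(\frac{\mu^2}{-s_{ij}}\Big)^\epsilon
 +\Lse(s_{12j},s_{i34};s_{ij},m^2),\\
 \Lambda(t)={}&\Big(\frac{\mu^2}{t}\Big)^\epsilon\Big[
 \frac1N\Big(\frac1{\epsilon^2}+\frac3{2\epsilon}+4\Big)
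 +N\Big(\frac{13}{6\epsilon}+\frac{40}9\Big)
 -n_f\Big(\frac2{3\epsilon}+\frac{10}9\Big)\Big].
\end{align}
With $r=s_{123}/s_{12}$, $L_0=\ln r/(1-r)$ and $L_1=(L_0+1)/(1-r)$, the function $X$ is
\begin{align}
 X(1234)={}&\Big(N-\frac2N\Big)\Ls(s_{12},s_{23};s_{123})f_1(1234)
 +\frac2N\,\Ls(s_{12},s_{13};s_{123})f_1(2134)\nl
 &+\Big(N+\frac1N\Big)(L_1f_2+f_{12})+L_0\Big(Nf_3+\frac{f_4}N\Big)
 +\ln r\,\Big(Nf_6+\frac{f_9}N\Big)+\dots
 \label{X}
\end{align}
The $f_n$ are the rational functions listed in Appendix~B of Ref.~\cite{EGZ}. The
dots stand for logarithms multiplied by $f_5$, $f_7$, $f_8$, $f_{10}$ and
$f_{11}(1234)-f_{11}(2134)$. Each of these is $O(s)$, either term by term or because its
leading terms are proportional to $\Delta$. They are therefore negligible beside
${\cal B}=O(s^2)$. The box functions are
\begin{align}
 \Ls(s,t;M^2)={}&\Li\Big(1-\frac s{M^2}\Big)+\Li\Big(1-\frac t{M^2}\Big)
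 +\ln\frac{-s}{-M^2}\ln\frac{-t}{-M^2}-\frac{\pi^2}6,\nl
 \Lse(s,t;M_1^2,M_2^2)={}&\Li\Big(1-\frac{M_1^2M_2^2}{st}\Big)-\frac12\ln^2\frac{-s}{-t}
 -\sum_{i=1,2}\Big[\Li\Big(1-\frac{M_i^2}s\Big)+\Li\Big(1-\frac{M_i^2}t\Big)\Big],
\end{align}
and every invariant carries $+i0$.

Only the first line of Eq.~\eqref{X} survives in the limit~\eqref{mrk}. To see this,
put $u=s_{13}+s_{23}$ and $u'=s_{14}+s_{24}$. Then $1-r=-u/s_{12}$ and
$\Sigma\equiv u+u'=m^2+a+b$, so that $u'/u\to-1$. The leading parts of the coefficients are
\begin{gather}
 f_1\simeq-2{\cal B},\qquad f_2\simeq\frac{s_{23}^2u'^2}{2s_{12}^3s_{34}},\qquad
 f_3\simeq-f_4\simeq\frac{3s^2u'}{s_{12}^2s_{34}},\nl
 f_6\simeq-\frac{7s^2}{2ab},\qquad f_9\simeq\frac{5s^2}{2ab},\qquad
 f_{12}\simeq\frac{s_{13}(s_{14}u-\Delta)}{2s_{12}^2s_{34}} .
\end{gather}
In $f_1$, the other terms of order $s^2/(ab)$ have coefficients
$3-1+1-1-1-\frac12-\frac12=0$. The coefficient of $\ln r$ in the second line of
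Eq.~\eqref{X} is
\begin{equation}
 \frac{s^2}{ab}\Big[N\Big(\frac12+3-\frac72\Big)+\frac1N\Big(\frac12-3+\frac52\Big)\Big]=0 .
\end{equation}
This leaves the rational part $f_2/(1-r)+f_{12}$. Its individual terms grow faster
than $s^2$, so we keep $f_2$ and $f_{12}$ exactly as displayed; the terms omitted from
them contribute $o(s^2)$. Adding the permutation $(2143)$ gives $1/(2s_{12}^2s_{34})$ times
\begin{multline}
 -\frac{s_{23}^2u'^2}u-\frac{s_{14}^2u^2}{u'}+s_{13}(s_{14}u-\Delta)+s_{24}(s_{23}u'-\Delta)\\
 =\Sigma\big[uu'-2\Delta+(s_{14}-s_{23})^2\big]
 -\Sigma^2\Big(\frac{s_{23}^2}u+\frac{s_{14}^2}{u'}\Big).
\end{multline}
This identity is exact and follows from $\Delta=uu'-us_{14}-u's_{23}$. Every term on the
right is $o(s^2)$. The other two permutations follow from $A\leftrightarrow B$.

Each surviving function $\Ls$ now combines with one $E_{ij}$ into
\begin{equation}
 W_{ij}=-E_{ij}-\Ls(s_{12},s_{ij};s_{12j})-\Ls(s_{34},s_{ij};s_{i34}).
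\end{equation}
Define $S=-s_{ij}$, $S_A=-s_{i34}$, $S_B=-s_{12j}$, $\kappa=S_AS_B/S$ and
$\lambda_{A,B}=\ln(S_{A,B}/\kappa)$, so that $|\kappa|\simeq m_T^2$ and
$\ln(S/\kappa)=\lambda_A+\lambda_B$. Since $\Li(1-x)\to-\frac12\ln^2x-\pi^2/6$ at large $x$,
\begin{align}
 \Lse(s_{12j},s_{i34};s_{ij},m^2)&\to\lambda_A\lambda_B+\Li(1+m^2/\kappa),\nl
 \Ls(s_{12},s_{ij};s_{12j})&\to-\tfrac12\lambda_A^2
 +\lambda_A\big[\ln(a/\kappa)-\lambda_B\big]-\pi^2/6,
\end{align}
and similarly for the last function. The terms quadratic in $\lambda_{A,B}$ cancel
against the expansion of $(\mu^2/S)^\epsilon/\epsilon^2$, and we find
\begin{equation}
 W_{ij}=-\frac1{\epsilon^2}\Big(\frac{\mu^2}\kappa\Big)^\epsilon
 +\frac{\lambda_A}\epsilon\Big(\frac{\mu^2}a\Big)^\epsilon
 +\frac{\lambda_B}\epsilon\Big(\frac{\mu^2}b\Big)^\epsilon
 +\frac{\pi^2}3-\Li\Big(1+\frac{m^2}\kappa\Big).
\end{equation}
In the physical region $\kappa=e^{-i\pi}m_T^2$ for $ij=14,23,24$, and the dilogarithm is
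$\Li(\bp^2/m_T^2)$. For $ij=13$ we have $\kappa=e^{+i\pi}m_T^2$, and the dilogarithm acquires
the purely imaginary term $2\pi i\ln(\bp^2/m_T^2)$. All four $W_{ij}$ thus have the same
real part, and their $1/N$ contributions cancel. Each function in the second line of
Eq.~\eqref{Y} tends to $-\frac{4\pi^2}6+\frac{\pi^2}6+\frac{\pi^2}2=0$. Therefore
\begin{align}
 \delta={}&\Lambda(a)+\Lambda(b)+\omega(a)\ln\frac{s_A}{m_T^2}+\omega(b)\ln\frac{s_B}{m_T^2}\nl
 &+2N\Big[-\frac1{\epsilon^2}\Big(\frac{\mu^2}{m_T^2}\Big)^\epsilon+\frac{5\pi^2}6
 -\Li\Big(\frac{\bp^2}{m_T^2}\Big)\Big],
 \qquad \omega(t)=\frac{2N}\epsilon\Big(\frac{\mu^2}t\Big)^\epsilon .
 \label{delta}
\end{align}
The energy logarithms appear with the gluon Regge trajectory $(\alpha_s/4\pi)\,\omega$,
as Reggeization requires.

To isolate the Higgs vertex we remove the trajectories and the one-loop corrections
to the two quark vertices. The latter are known from elastic scattering
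(Ref.~\cite{DelDucaSchmidt}; see also Eq.~(2.28) of Ref.~\cite{DelDucaFalcioni}).
In the same scheme, and with energy scale $t$, they are
\begin{equation}
 c_q(t)=\Big(\frac{\mu^2}t\Big)^\epsilon\Big[
 N\Big(-\frac1{\epsilon^2}+\frac1{3\epsilon}+\frac{13}{18}+\frac{\pi^2}2\Big)
 +\frac1N\Big(\frac1{\epsilon^2}+\frac3{2\epsilon}+4\Big)
 -n_f\Big(\frac1{3\epsilon}+\frac59\Big)\Big].
\end{equation}
We define the bare vertex correction $\cV_0$ by
\begin{equation}
 \delta=c_q(a)+\omega(a)\,(y_A-y)+\cV_0+\omega(b)\,(y-y_B)+c_q(b),
 \label{split}
\end{equation}
where $y_A-y=\ln[s_A/(\sqrt a\,m_T)]$ and $y-y_B=\ln[s_B/(\sqrt b\,m_T)]$. Now
\begin{equation}
 \Lambda(t)-c_q(t)=\Big(\frac{\mu^2}t\Big)^\epsilon\Big[\frac N{\epsilon^2}
 +\frac{\beta_0}{2\epsilon}+\frac{67N}{18}-\frac{5n_f}9-\frac{\pi^2N}2\Big],
\end{equation}
and for $t=a,b$ and $L=\ln(t/m_T^2)$ the infrared poles combine as
\begin{equation}
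 \Big(\frac{\mu^2}t\Big)^\epsilon\Big(\frac1{\epsilon^2}+\frac L\epsilon\Big)
 -\frac1{\epsilon^2}\Big(\frac{\mu^2}{m_T^2}\Big)^\epsilon=-\frac{L^2}2 .
\end{equation}
The only pole left in $\cV_0$ is $\beta_0/\epsilon$. It is removed by the $\overline{\rm MS}$
renormalization of $\alpha_s$ in Eq.~\eqref{lag}. Including the matching coefficient, the
one-loop correction multiplies the squared $g^*g^*h$ vertex by $1+(\alpha_s/2\pi)\cV$, with
\begin{equation}
 \boxed{\begin{aligned}
 \cV={}&11+\frac{\beta_0}2\ln\frac{\mu^4}{\bk_1^2\bk_2^2}
 +\Big(\frac{67}9+\frac{2\pi^2}3\Big)N-\frac{10}9n_f\\
 &-\frac N2\ln^2\frac{\bk_1^2}{m_T^2}-\frac N2\ln^2\frac{\bk_2^2}{m_T^2}
 -2N\,\Li\Big(\frac{\bp^2}{m_T^2}\Big).
 \end{aligned}}
 \label{V}
\end{equation}
No hierarchy among $|\bk_1|$, $|\bk_2|$ and $m$ has been assumed.

\medskip
We turn to the real correction $g^*(k_1)g^*(k_2)\to h(p)g(l)$, which is the only
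central process with an extra parton at this order. Let $\eta$ be the rapidity of the
gluon relative to the Higgs boson. We introduce
\begin{gather}
 \bK=\bk_1+\bk_2=\bp+\bl,\qquad \bq_i=\bk_i-\bl,\qquad
 \xi_1=m_T|\bl|e^{-\eta},\qquad \xi_2=m_T|\bl|e^{\eta},\nl
 z_i=\frac{\bl^2}{\bl^2+\xi_i},\qquad D_i=\xi_i+\bq_i^2,\qquad
 s_{hg}=m^2+\xi_1+\xi_2-2\,\bp\cdot\bl .
\end{gather}
Momentum conservation gives $z_1=l^+/k_1^+$, $z_2=l^-/k_2^-$, $D_i=-(k_i-l)^2$ and
$s_{hg}=(k_1+k_2)^2=w-\bK^2$, where $w=2k_1^+k_2^-=\bl^2/(z_1z_2)$.

The amplitude is the operator $G^2$ evaluated on tree-level gluon
currents~\cite{BerendsGiele}. It has the single colour factor $f^{a_1a_2a_3}$. Put
$k_3=-l$ and $G_3=k_3\wedge\varepsilon_3$, where $\varepsilon_3$ is the polarization of the
emitted gluon. In Feynman gauge the fusion of legs $i$ and $j$ gives
\begin{align}
 C_{ij}&=(\varepsilon_i\cdot\varepsilon_j)\Big[k_i-k_j
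 -\frac{k_i^2\,\varepsilon_i}{\varepsilon_i\cdot k_j}
 +\frac{k_j^2\,\varepsilon_j}{\varepsilon_j\cdot k_i}\Big]
 +2(\varepsilon_i\cdot k_j)\varepsilon_j-2(\varepsilon_j\cdot k_i)\varepsilon_i,\nl
 G_{ij}&=\frac{(k_i+k_j)\wedge C_{ij}}{(k_i+k_j)^2}-\varepsilon_i\wedge\varepsilon_j .
\end{align}
The terms with $k_i^2$ and $k_j^2$ are the eikonal emissions from the quark lines, which
make $C_{ij}$ conserved. In particular, $C_{12}$ is the Lipatov vertex. The last term in
$G_{ij}$ is the commutator in the field strength. Up to a constant, the amplitude is
\begin{equation}
 {\cal A}=\tfrac12\,(G_{31}\cdot G_2+G_{23}\cdot G_1+G_{12}\cdot G_3).
\end{equation}
It is gauge invariant, since $\varepsilon_3\to k_3$ gives $G_3\to0$, $G_{31}\to G_1$ and
$G_{23}\to-G_2$.

Choose $\varepsilon_3^+=0$ and $\varepsilon_3^-={\bf e}\cdot\bl/l^+$, where ${\bf e}$ is the
transverse polarization. Then ${\cal A}={\bf e}\cdot{\bf A}$ with
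${\bf A}={\bf T}_{31}+{\bf T}_{23}+{\bf T}_{12}-(\bl+\bk_1-\bk_2)$. The last bracket collects
the three commutator terms, and the three propagator terms are
\begin{align}
 {\bf T}_{31}={}&\frac1{D_1}\Big[\xi_1\Big(2\,\bk_1\cdot\bk_2\,\frac{\bl}{\bl^2}-\bk_2\Big)
 +2\,\bq_1\cdot\bk_2\Big(\frac{a\,\bl}{\bl^2}-\bk_1\Big)\Big],\nl
 {\bf T}_{23}={}&\frac1{D_2}\big[\xi_2\bk_1+2(\bk_1\cdot\bq_2)\,\bq_2\big],\nl
 {\bf T}_{12}={}&\bl+\frac1{s_{hg}}\Big\{2\,\bl\Big[\bk_1\cdot\bk_2-\frac{\bl\cdot\bk_1}{z_1}
 +az_2\frac{\bl\cdot\bK}{\bl^2}\Big]
 +\bk_1\big[z_2(w-a)+z_1b-2\,\bl\cdot\bk_2\big]\nl
 &\qquad\qquad-\bk_2\big[z_1(w-b)+z_2a-2\,\bl\cdot\bk_1\big]\Big\}.
\end{align}
These expressions simplify in complex notation, $\hat k=k_x+ik_y$. Using
$2\,\bk\cdot\bl=\hat k\hat l^*+\hat k^*\hat l$ and $z_i\xi_i=(1-z_i)\bl^2$, we get
\begin{gather}
 \hat T_{31}=\frac{\hat k_1\hat k_2^*+\hat k_2\hat q_1^*}{\hat l^*}
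 +\frac{\hat k_2\hat l\,\hat q_1^{*2}}{\hat l^*D_1},\qquad
 \hat T_{23}=\hat k_1+\frac{\hat k_1^*\hat q_2^2}{D_2},\nl
 \hat T_{12}=\hat l-z_1\hat k_2-z_2\hat k_1^*\frac{\hat l}{\hat l^*}
 +\frac{\hat k_1^*\hat k_2}{\hat l^*}\,Q,
\end{gather}
with $Q$ given below. The sum over polarizations is therefore
${\bf A}^2=|\cJ|^2/\bl^2$, where $\cJ=\hat l^*\hat A$ is
\begin{equation}
 \boxed{\begin{gathered}
 \cJ=2\,\bk_1\cdot\bk_2+\hat k_2R_1^*+\hat k_1^*R_2+\hat k_1^*\hat k_2\,Q,\\
 R_i=\frac{\hat l^*\hat q_i^2}{D_i}-z_i\hat l,\qquad
 Q=\frac{z_1(\xi_1-\hat p\hat l^*)+z_2(\xi_2-\hat p^*\hat l)}{s_{hg}} .
 \end{gathered}}
 \label{J}
\end{equation}
For $\bl\to0$ we have $\cJ\to2\,\bk_1\cdot\bk_2$. The soft gluon theorem then fixes the
normalization: the real correction follows from Eq.~\eqref{born} by the replacement
\begin{equation}
 2\cos^2\phi\;\delta^2(\bK-\bp)\;\to\;\frac{\alpha_sN}{\pi^2\,\bl^2}\int d\eta\,
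 \frac{|\cJ|^2}{2ab},\qquad \bl=\bK-\bp .
 \label{real}
\end{equation}
For $\eta\to\pm\infty$, Eq.~\eqref{J} tends to
\begin{equation}
 \cJ_+=2\,\frac{\hat k_1}{\hat q_1}\,\bq_1\cdot\bk_2,\qquad
 \cJ_-=2\,\frac{\hat k_2^*}{\hat q_2^*}\,\bk_1\cdot\bq_2,\qquad
 \frac{|\cJ_\pm|^2}{2ab}=2\cos^2\phi_\pm ,
 \label{Jpm}
\end{equation}
where $\phi_+$ is the angle between $\bq_1$ and $\bk_2$, and $\phi_-$ is the angle between
$\bk_1$ and $\bq_2$. These limits are one BFKL emission followed by the Born process. The
individual graphs involving the dimension-five vertex do not have this
form (compare Ref.~\cite{eikonal}), but their sum does.

\medskip
We can now assemble the cross section. We require a jet above a fixed transverse
momentum in the fragmentation region of each quark and include this cut in the uPDFs.
For $\eta\gg1$ we use tree-level high-energy factorization in the form of Eqs.~(34) and (42)
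of Ref.~\cite{vanHamerenNefedov}. It states that the squared amplitude is the off-shell
Born term times a factor for $q\to qg\,g^*$ which does not depend on the hard process.
Let $\cF^{\rm real}_A(y,\bk)$ be this factor integrated over all gluon rapidities above $y$,
at fixed total transverse momentum $-\bk$ of the quark and the gluon. We define
\begin{equation}
 \cF_A(y,\bk)=\cF^{(0)}(\bk)\Big\{1+\frac{\alpha_s}{2\pi}\Big[c_q(\bk^2)
 -\frac{\beta_0}{2\epsilon}+\omega(\bk^2)(y_A-y)\Big]\Big\}+\cF_A^{\rm real}(y,\bk),
 \label{updf}
\end{equation}
and similarly $\cF_B$ with the gluons below $y$. This is the NLO BFKL impact factor,
evolved to rapidity $y$. Its initial-state collinear pole is absorbed in the ordinary parton
density as usual. It depends on the Higgs boson only through $y$, and to this order it obeys
\begin{equation}
 -\frac{\partial\cF_A(y,\bk)}{\partial y}=\frac{\alpha_sN}{\pi^2}\int\frac{d^2\bl}{\bl^2}\,
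 \cF_A(y,\bk+\bl)+\frac{\alpha_s}{2\pi}\,\omega(\bk^2)\,\cF_A(y,\bk),
 \label{bfkleq}
\end{equation}
with the integral regulated dimensionally.

Insert these uPDFs in Eq.~\eqref{born} and compare with the complete NLO cross section.
By Eq.~\eqref{split}, all virtual terms are reproduced except $\cV$. For the real terms,
choose $1\ll\eta_0\ll y_A-y,\,y-y_B$. The emissions with $|\eta|>\eta_0$ are reproduced by
$\cF^{\rm real}_{A,B}$. For $|\eta|<\eta_0$ the correct result is Eq.~\eqref{real}, whereas the
uPDFs supply the same expression with $\cJ_+$ for $\eta>0$ and $\cJ_-$ for $\eta<0$. We
must add the difference. Section~\ref{sec:estimates} shows that it converges absolutely,
so we may let $\eta_0\to\infty$ and evaluate it in four dimensions. The NLO cross section is
\begin{equation}
 \boxed{\begin{aligned}
 \frac{d\sigma_{\rm NLO}}{dy\,d^2\bp}={}&\sigma_0\int\frac{d^2\bk_1}\pi\frac{d^2\bk_2}\pi\,
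 \cF_A(y,\bk_1)\,\cF_B(y,\bk_2)\\
 &\times\Big[2\cos^2\phi\,\Big(1+\frac{\alpha_s}{2\pi}\cV\Big)\delta^2(\bl)
 +\frac{\alpha_sN}{\pi^2}\,{\cal R}\Big],\\
 {\cal R}={}&\frac1{\bl^2}\int_{-\infty}^\infty d\eta\,\Big[\frac{|\cJ|^2}{2\,\bk_1^2\bk_2^2}
 -2\cos^2\phi_+\,\theta(\eta)-2\cos^2\phi_-\,\theta(-\eta)\Big],
 \end{aligned}}
 \label{nlo}
\end{equation}
with $\bl=\bk_1+\bk_2-\bp$ and $\alpha_s=\alpha_s(\mu)$. Neither $\cV$ nor ${\cal R}$
retains any dependence on the quarks used to define the off-shell gluons.

The Higgs propagator carries neither spin nor colour, so the decay factorizes. At lowest
electroweak order, and for four-lepton invariant mass $M$,
\begin{equation}
 \frac{d\sigma_{4\ell}}{dM^2\,dy\,d^2\bp}=\frac1\pi\,
 \frac{M\,d\Gamma_{4\ell}(M)}{(M^2-m_h^2)^2+m_h^2\Gamma_h^2}\;
 \frac{d\sigma_{\rm NLO}}{dy\,d^2\bp}\bigg|_{m=M}.
 \label{4l}
\end{equation}
Here $m_h$ and $\Gamma_h$ are the Higgs boson mass and width, and $d\Gamma_{4\ell}$ is the
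fully differential width for $h\to ZZ^*\to4\ell$. Any lepton cuts can be applied to
Eq.~\eqref{4l}. Omitting $\cV$ and ${\cal R}$ returns the approximation used in
Ref.~\cite{source}.

\section{Analytical Estimates}
\label{sec:estimates}

We first show that the term ${\cal R}$ in Eq.~\eqref{nlo} is absolutely convergent, including
the integral over $\eta$, whenever
\begin{equation}
 |\cF_{A,B}(y,\bk)|\le{\rm const}\,(1+\bk^2)^{-\gamma}\qquad\text{for some }\gamma>\tfrac12 .
 \label{growth}
\end{equation}
This is the same power condition that makes the Born integral converge. We fix $\bp$ and
$m>0$, use units with $m_T=1$, and write $C$ for constants that depend only on $|\bp|<1$.

The first step is to show that $\cJ/(|\bk_1||\bk_2|)$ is bounded. Equation~\eqref{J} gives
$|R_i|\le2|\bl|$, and hence $|R_i|\le4|\bk_i|$ if $|\bl|\le2|\bk_i|$. We can also write
\begin{equation}
 R_i=\frac{\hat q_i(\hat k_i\hat l^*-z_i\hat k_i^*\hat l)-z_i\xi_i\hat k_i}{D_i}.
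 \label{ward}
\end{equation}
If $|\bl|>2|\bk_i|$, then $|\bq_i|\ge|\bl|/2$, and this form gives $|R_i|\le5|\bk_i|$.
Since $2|\bl|\le\xi_1+\xi_2$, we have
\begin{equation}
 s_{hg}\ge m^2+(1-|\bp|)(\xi_1+\xi_2),\qquad
 |Q|\le\min\Big\{\frac{1+|\bp|}{1-|\bp|},\ \frac{2|\bl|(|\bl|+|\bp|)}{s_{hg}}\Big\}.
 \label{Qbound}
\end{equation}
Thus $|\cJ|$ and $|\cJ_\pm|$ are at most $C|\bk_1||\bk_2|$. In particular, the factor
$1/(\bk_1^2\bk_2^2)$ in Eq.~\eqref{nlo} causes no singularity.

The second step is to bound the difference from the asymptotic value. For $\eta>0$,
\begin{equation}
 \cJ-\cJ_+=\hat k_2\Big[(1-z_1)\hat l^*-\hat l\,\frac{\hat q_1^*}{\hat q_1}\frac{\xi_1}{D_1}\Big]
 +\hat k_1^*R_2+\hat k_1^*\hat k_2Q .
\end{equation}
The square bracket and $R_2$ are at most $2|\bl|$ in modulus, and $|Q|\le C|\bl|$ for
$|\bl|\le1$. These terms also decrease exponentially:
\begin{gather}
 (1-z_1)|\bl|\le e^{-\eta},\qquad
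 \frac{|\bl|\xi_1}{D_1}\le\frac{\bl^2}{\bq_1^2}\,e^{-\eta},\nl
 |R_2|\le(\bq_2^2+\bl^2)\,e^{-\eta},\qquad |Q|\le C(1+|\bl|)\,e^{-\eta}.
\end{gather}
With $\rho=1+1/|\bk_1|+1/|\bk_2|$, the integrand of $\bl^2{\cal R}$ is therefore bounded by
$C\min\{H,Ze^{-\eta}\}$, where
\begin{equation}
 H=\min\{1,\rho|\bl|\},\qquad Z=\rho\,(1+\bk_1^2+\bk_2^2)(1+1/\bq_1^2).
\end{equation}
As $Z\ge H$, the integral of this bound over $\eta>0$ equals $CH[1+\ln(Z/H)]$. The region
$\eta<0$ is the same with $1\leftrightarrow2$.

Up to logarithms, it follows that $|{\cal R}|\le C\rho/|\bl|$ for $|\bl|\le1$ and
$|{\cal R}|\le C/\bl^2$ for $|\bl|>1$. The singularities at $\bl=0$, $\bk_i=0$ and $\bq_i=0$ are
integrable. For large momenta we may take $\frac12<\gamma<1$ and absorb the logarithms by
lowering $\gamma$ slightly. The convolution of two functions obeying Eq.~\eqref{growth} is
$O((1+\bK^2)^{1-2\gamma})$. The remaining integral is bounded at large $\bK$ by a multiple of
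$\int d^2\bK\,(1+\bK^2)^{-2\gamma}$, which is finite. This completes the proof.

\medskip
We next compare with published results that were not used in the derivation. When both
gluons are on shell, Eq.~\eqref{ward} gives
$R_i\to-z_i(2-z_i)\hat k_i+z_i^2\hat k_i^*\hat l/\hat l^*$, while $Q\to2z_1z_2$. Hence
\begin{equation}
 \cJ\to\hat k_1\hat k_2^*+(1-z_1-z_2)^2\,\hat k_1^*\hat k_2
 +z_1^2\,\hat k_1\hat k_2\frac{\hat l^*}{\hat l}
 +z_2^2\,\hat k_1^*\hat k_2^*\frac{\hat l}{\hat l^*}.
\end{equation}
The average of $|\cJ|^2/(ab)$ over both azimuths is $(m^8+s_{hg}^4+D_1^4+D_2^4)/s_{hg}^4$.
With Eq.~\eqref{real}, this reproduces the collinear $gg\to hg$ cross section~\cite{Dawson},
including its normalization.

Now put only the first gluon on shell, and then let $\bl\to0$ at fixed $z_h=1-z_1$. Averaging
over the direction of $\bk_1$ gives
\begin{equation}
 \frac{|\cJ|^2}{2ab}\to z_h(1-z_h)\Big[\frac{z_h}{1-z_h}+z_h(1-z_h)
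 +2\,\frac{1-z_h}{z_h}\,\frac{(\bk_2\cdot\bl)^2}{\bk_2^2\,\bl^2}\Big].
\end{equation}
The bracket, with its azimuthal correlation, agrees with the singular part of the forward
Higgs impact factor in Eq.~(9) of Ref.~\cite{forwardsummary}.

The same limit tests the virtual correction. For $a\to0$ we have $\bp^2\to b$, and
Eq.~\eqref{delta} becomes
\begin{align}
 \delta\to{}&\Big[c_h(b)+\omega(b)\ln\frac{s_B}b+c_q(b)\Big]
 +\Big[\Lambda(a)+\omega(a)\ln\frac s{s_B}+\frac{\pi^2N}3\Big],\nl
 c_h(b)={}&\Big(\frac{\mu^2}b\Big)^\epsilon\Big\{\frac{\beta_0}{2\epsilon}-\frac{5n_f}9
 +N\Big[-\frac1{\epsilon^2}+\frac{67}{18}+\frac{5\pi^2}6-\ln^2\frac b{m_T^2}
 -2\,\Li\Big(\frac b{m_T^2}\Big)\Big]\Big\}.
\end{align}
The function $c_h$ is the real part of the known bare one-loop vertex with one off-shell
gluon~\cite{forward,DelDucaFalcioni}, in our normalization and without the matching
coefficient. The first bracket is thus the correction to $gq\to hq$. The second bracket
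depends only on $a$ and on the momentum fraction $s_B/s$, as collinear factorization demands.

The $\mu$ dependence of $\cV$ cancels that of $\sigma_0\propto\alpha_s^2(\mu)$. For
$\bk_1^2=\bk_2^2=\bk^2\ll m^2$ and $\mu=m$, the logarithmic part of $\cV$ is
$-N\ln^2(m^2/\bk^2)+\beta_0\ln(m^2/\bk^2)$. This is the first order term of the gluon Sudakov
exponent, whose appearance at small $x$ was found in Ref.~\cite{MXY}. Such logarithms need
to be resummed at small transverse momentum.

\medskip
Equation~\eqref{nlo} has been derived at relative order $\alpha_s$ and at leading power in the
high-energy limit, with quarks as sources. Its use for protons with resummed uPDFs relies on
the usual universality of Reggeized gluon exchange at next-to-leading logarithmic
accuracy~\cite{Fadin}. We have not proved this to all orders in the presence of the
operator~\eqref{lag}. The coefficient function also belongs to the definition~\eqref{updf}. If
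other densities $\cF'=(1+\alpha_s{\cal T})\cF$ are used, where ${\cal T}$ is a conversion kernel,
then $\alpha_s{\cal T}$ acting on each leg of the Born term must be subtracted. For a shift of
the rapidity cut, ${\cal T}$ follows from Eq.~\eqref{bfkleq}. Fitted CCFM densities already
contain Sudakov factors, so they require such a conversion to avoid double counting.

\section{Conclusion}

We have extended the $k_T$-factorization cross section for Higgs boson production in the
four-lepton channel from LO to NLO, keeping the virtualities of both gluons. The correction
consists of the closed-form vertex factor~\eqref{V} and an absolutely convergent integral of
the amplitude~\eqref{J}. Together they give the part of the first order correction that is
not contained in the uPDFs. The result agrees with the known on-shell and forward limits
that we have examined. Our study is analytical, and we have made no numerical comparison
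with LHC data. Such a comparison requires uPDFs in a matching scheme and an estimate of
finite top mass and finite $x$ effects. The recent two-loop leading-colour amplitudes for
Higgs plus two jets~\cite{twoloop} offer a route to the next order of the vertex.

\end{document}
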